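\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\title{The generalized cluster complex as a real algebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\CPF}{CPF}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\tr}{tr}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\maketitle

\begin{abstract}
For a finite irreducible Coxeter group $W$, Terao's theorem provides a canonical equivariant polynomial map of degree $mh+1$. We prove that the preimage of the real unit sphere under this map is the complex of cluster parking functions with Fuss parameter $2m$, and that its quotient by $W$ is the generalized cluster complex. All automorphisms of the latter become real-linear maps. We also compute the monodromy of the map. This gives an action of the Artin group on noncrossing parking functions, and extends theorems of Stanley and McCammond from the symmetric group to all types.
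\end{abstract}

\section{Introduction}

Let $W$ be a finite irreducible Coxeter group of rank $n$, with Coxeter number $h$ and reflection representation $V$. Fomin and Reading~\cite{fominreading} attached to $W$ a sequence of simplicial complexes $\Gamma^{(k)}$, $k\geq 1$, whose first term is the cluster complex of Fomin and Zelevinsky~\cite{fominzelevinsky}. Labeling faces by cosets in $W$ gives the complex $\CPF^{(k)}$ of {\it cluster parking functions}~\cite{cpf}. Josuat-Verg\`es determined the automorphism group of $\Gamma^{(k)}$, which is dihedral up to diagram symmetries~\cite{jv}, and later lifted the dihedral action to $\CPF^{(k)}$~\cite{jv2}. In the classical types these symmetries come from a regular polygon. In general they are given by piecewise formulas on colored roots, and one would like a geometric object from which both the complexes and their symmetries can be read off.

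A coincidence in type $A$ suggests where to look. McCammond~\cite{mccammond} showed that $\Gamma^{(2)}(A_n)$ is homeomorphic to the order complex of the proper part of $\NC_{n+2}$, the lattice of noncrossing partitions of $n+2$ points. The maximal chains of this lattice are in bijection with parking functions, and Stanley~\cite{stanley} expressed its flag $f$-vector through the parking representation of $\mathfrak{S}_{n+1}$. The braid group acts on maximal chains by Hurwitz moves, hence on parking functions~\cite{gorsky}. This action is the monodromy of the map sending a polynomial to its critical values~\cite{looijenga}. These facts involve two groups, $\mathfrak{S}_{n+1}$ and $\mathfrak{S}_{n+2}$, and a general $W$ has no successor to play the role of the second. We show that they nevertheless hold in every type, with $\Gamma^{(2)}$ in place of the lattice.

Fix $m\geq 1$ and put $p=mh+1$. Terao~\cite{terao} proved that the polynomial maps $\theta:V_\bC\to V_\bC$ such that
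\begin{equation}\label{eq:terao}
    \langle\alpha,x\rangle^{2m+1} \ \text{ divides } \ \langle\alpha,\theta(x)\rangle \quad\text{for each root }\alpha
\end{equation}
form a free module. Its homogeneous generators have degrees $mh+e_i$, where $1=e_1<e_2\leq\dots\leq e_n$ are the exponents. So up to a scalar there is exactly one nonzero solution of~\eqref{eq:terao} that is homogeneous of degree $p$. We choose it real and call it $\Theta$. In type $A$ with $m=1$, it sends the critical points of a polynomial to its critical values.

\begin{theo}\label{theo:main}
Consider the real algebraic set
\[
    M=\big\{x\in V_\bC \;:\; \Theta(x)\in V \text{ and } \|\Theta(x)\|=1\big\}.
\]
\begin{enumerate}
\item[(a)] $M$ is $W$-equivariantly homeomorphic to $\CPF^{(2m)}$, and $M/W$ is homeomorphic to $\Gamma^{(2m)}$. The open simplices with $k$ vertices are the connected components of the set of points whose stabilizer in $W$ has rank $n-k$.
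\item[(b)] Let $n\geq 2$. The $2p$-th roots of unity, complex conjugation and the diagram symmetries of $V$ act on $M/W$ by automorphisms of $\Gamma^{(2m)}$, and they generate $\aut(\Gamma^{(2m)})$.
\end{enumerate}
\end{theo}

The Weyl chambers, pulled back by $\Theta$, subdivide $\Gamma^{(2m)}$. We call the maximal cells {\it chambers}. Each of their walls has a type in the set $S$ of simple reflections.

\begin{theo}\label{theo:park}
\begin{enumerate}
\item[(a)] There are $(mh+1)^n$ chambers, and they are in explicit bijection with the $m$-noncrossing parking functions of $W$.
\item[(b)] For $s\in S$, let $T_s$ send each chamber to the next one around its wall of type $s$ (Definition~\ref{def:T}). The $T_s$ define a transitive action of the Artin group of $W$, and this action is the monodromy of $\Theta$.
\item[(c)] Let $m=1$ and $I\subset S$. The number of cells lying over the face of the fundamental chamber with stabilizer $W_I$ is the multiplicity of the sign character of $W_I$ in the parking character $w\mapsto (h+1)^{\dim V^w}$. It equals
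\[
    \frac{(h+1)^{n-|I|}}{|W_I|}\prod_{e}(h+1-e),
\]
where $e$ runs over the exponents of $W_I$.
\end{enumerate}
\end{theo}

The proof starts from the combinatorics. We define the $T_s$ directly on $\Gamma^{(2m)}$, check the braid relations, and obtain an abstract branched covering of $V_\bC$. The rotation of $\Gamma^{(2m)}$ gives it a $\bC^*$-action. A computation of canonical classes then shows that the quotient is a projective space, which forces the covering to be $\Theta$. The argument is case-free, except that Theorem~\ref{theo:main}(b) uses the order of $\aut(\Gamma^{(2m)})$ from~\cite{jv}. It treats even Fuss parameters only.

The map $\Theta$ is well known, as the universal vector field in~\cite{yoshinaga}, as a system of singular polynomials for the rational Cherednik algebra~\cite{beg}, and as a twisted period map~\cite{feiginsilantyev}. Its equivariance and finiteness are known, and so is the number of noncrossing parking functions~\cite{arr,rhoades}. The proof below recovers these facts without using them. A relation between twisted periods and generalized clusters is suggested by work on stability conditions, see~\cite{kingqiu} and, in type $A$, \cite{bqs,ikeda}. Branched affine structures on reflection arrangements are studied in~\cite{chl}. To our knowledge, neither the real locus nor the monodromy of $\Theta$ had been determined for general $W$.

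The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{sec:review} recalls the definition of $\Gamma^{(2m)}$. Sections~\ref{sec:chambers} and~\ref{sec:links} describe its chambers and its local structure.
\item Sections~\ref{sec:coverings}, \ref{sec:artin} and~\ref{sec:recognition} compute the monodromy of $\Theta$. Together they form one induction on the rank.
\item Sections~\ref{sec:real} and~\ref{sec:parking} deduce the two theorems, and Section~\ref{sec:final} lists some questions.
\end{itemize}

\section{Review of the generalized cluster complex}
\label{sec:review}

\subsection{Roots}

All roots have squared length $2$. We write $\Phi_+$ for the positive roots, $\alpha_s$ for the simple roots, $\omega_s$ for the dual basis, and $t_\alpha$ for the reflection in $\alpha$. Let $C$ be the closed fundamental chamber, which we identify with $V/W$. For $y\in C$, put $I(y)=\{s\in S: sy=y\}$. The absolute order on $W$ is denoted by $\leq$.

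Choose a bipartition $S=S_\bullet\uplus S_\circ$ of the Coxeter graph, and let $c=c_\bullet c_\circ$ be the corresponding Coxeter element. Steinberg's {\it blocks} $\Pi_k$, $k\in\bZ$, are defined by
\[
    \Pi_0=\{-\alpha_s: s\in S_\circ\},\qquad \Pi_1=\{\alpha_s:s\in S_\bullet\},\qquad \Pi_{k+2}=c\,\Pi_k .
\]
They satisfy $\Phi_+=\Pi_1\uplus\dots\uplus\Pi_h$ and $\Pi_{k+h}=-\Pi_k$, see~\cite{bradywatt}. Following Brady and Watt, we use
\[
    \mu=(1-c)^{-1},\qquad E(x,y)=\langle\mu(x),y\rangle .
\]
Since $c$ is orthogonal, we have
\begin{equation}\label{eq:E}
    E(x,y)+E(y,x)=\langle x,y\rangle,\qquad E(cy,x)=-E(x,y).
\end{equation}
Computing $(1-c)\omega_s$ gives
\begin{equation}\label{eq:omega}
    \mu(\alpha_s)=\omega_s \quad (s\in S_\bullet),\qquad \mu(-c\alpha_s)=\omega_s\quad(s\in S_\circ).
\end{equation}
So $\mu$ maps $\Pi_1\cup\Pi_2$ to the fundamental weights. For $\alpha\in\Pi_k$ and $\beta\in\Pi_l$ it follows that
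\begin{equation}\label{eq:signs}
    E(\alpha,\beta)\geq 0 \ \text{ if } k\leq l<k+h,\qquad E(\alpha,\beta)\leq 0\ \text{ if } k-h\leq l<k.
\end{equation}
Also, $E(\alpha,\beta)=0$ if $l\in\{k-1,k\}$ and $\alpha\neq\beta$. By $c$-invariance it suffices to check these statements for $k=1,2$, where they follow from~\eqref{eq:omega}.

\subsection{Faces}

Write $\Gamma=\Gamma^{(2m)}$. Its vertices are the pairs $(\alpha,k)$ with $k\in\bZ$ and $\alpha\in\Pi_k$, modulo the identification
\[
    (\alpha,k)\sim(c\alpha,k+2p).
\]
This makes sense because $c^p=c$. A {\it window} is a set of $2p$ consecutive integers. Each vertex has one representative in each window.

\begin{prop}[Tzanaki~\cite{tzanaki}]\label{prop:tzanaki}
Let $f=\{(\alpha_1,k_1),\dots,(\alpha_r,k_r)\}$ with $k_1\geq\dots\geq k_r$ in a window. Then $f$ is a face of $\Gamma$ if and only if $\prod f:=t_{\alpha_1}\cdots t_{\alpha_r}$ has reflection length $r$ and $\prod f\leq c$.
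\end{prop}

For the window $[0,2p-1]$ this is the form given in~\cite[Section~2]{jv2}, where one also finds the translation to colored roots. The condition does not depend on the window: a factorization $c=uvz$ is length-additive if and only if $c=vz(c^{-1}uc)$ is, and $z$ can be moved to the right by conjugating it.

The fixed space of $t_\alpha c$ is $\bR\mu(\alpha)$. So two distinct vertices $(\alpha,k)$ and $(\beta,l)$, with $k\geq l$ in a window, satisfy
\begin{equation}\label{eq:compat}
    \{(\alpha,k),(\beta,l)\}\in\Gamma \iff E(\alpha,\beta)=0 .
\end{equation}
We then call them {\it compatible}.

The complex $\Gamma$ is flag and pure of dimension $n-1$. Each {\it ridge}, that is, each face with $n-1$ vertices, lies in exactly $2m+1$ facets~\cite{fominreading}. Moreover $\Gamma$ is Cohen--Macaulay~\cite{athanasiadistzanaki}, so the facets containing a given face are connected through ridges containing that face.

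The vertices that complete a ridge to a facet are pairwise incompatible, so they lie in distinct blocks. The cyclic order of $\bZ/2p\bZ$ therefore gives a {\it cyclic order} on the facets containing the ridge. The map
\[
    \tau(\alpha,k)=(c\alpha,k+2)
\]
is an automorphism of $\Gamma$ that preserves these cyclic orders.

\section{Chambers}
\label{sec:chambers}

Let $\KK$ be the cone over $\Gamma$, that is, the space of nonnegative combinations of vertices supported on a face. A face $f$ gives a closed cone $\KK_f$. Once a window is chosen, $(\alpha,k)\mapsto\mu(\alpha)$ extends linearly on each cone to a map $\mu:\KK\to V$. Let
\[
    \varphi:\KK\to V/W=C
\]
be the composition of $\mu$ with the quotient map.

\begin{lemm}\label{lemm:fold}
For each facet $F$, the map $\mu$ sends $\KK_F$ isomorphically onto a simplicial cone which is a union of Weyl chambers. The map $\varphi$ does not depend on the window, and $\varphi\circ\tau=\varphi$.
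\end{lemm}

\begin{proof}
Write $c=t_1\cdots t_n$ with $t_i=t_{\alpha_i}$ as in Proposition~\ref{prop:tzanaki}, and put $\beta_i=t_n\cdots t_{i+1}\alpha_i$. A telescoping sum gives $(1-c)x=\sum_i\langle x,\beta_i\rangle\alpha_i$. Hence $\langle\mu(\alpha_j),\beta_i\rangle=\delta_{ij}$, and
\begin{equation}\label{eq:cone}
    \mu(\KK_F)=\{x\in V:\langle x,\beta_i\rangle\geq 0\text{ for all } i\}.
\end{equation}
This proves the first claim.

Now lower the window by one. If $\alpha_1,\dots,\alpha_r$ lie in the top block, they are replaced by $c^{-1}\alpha_1,\dots,c^{-1}\alpha_r$. Put $u=t_1\cdots t_r$ and $v=t_{r+1}\cdots t_n$. Then $v=t_{\beta_n}\cdots t_{\beta_{r+1}}$ fixes $\mu(\alpha_j)$ for $j\leq r$, and $v^{-1}uv=t_{\beta_r}\cdots t_{\beta_1}$ fixes $\mu(\alpha_j)$ for $j>r$. So on $\KK_F$ the new map $\mu$ is the old one followed by $c^{-1}v=v^{-1}u^{-1}v$, and $\varphi$ is unchanged. Finally, $\tau$ raises the window by two and multiplies $\mu$ by $c$.
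\end{proof}

A vertex $v$ has {\it type} $s$ if $\varphi(v)=\omega_s$. By~\eqref{eq:omega},
\begin{equation}\label{eq:orbit}
    \text{the vertices of type $s$ form a single $\tau$-orbit, of size $p$.}
\end{equation}

A {\it chamber} is the preimage in some $\KK_F$ of a Weyl chamber $wC\subset\mu(\KK_F)$. Let $\Omega$ be the set of chambers. The map $\varphi$ sends each chamber homeomorphically onto $C$, so we also regard $\sigma\in\Omega$ as a section $\sigma:C\to\KK$ of $\varphi$.

A wall of a chamber is {\it thick} if it lies in the cone of a ridge, and {\it thin} otherwise. A thin wall belongs to two chambers, in the same facet. A thick wall belongs to $2m+1$ chambers, one in each facet containing the ridge.

\begin{defi}\label{def:T}
For $s\in S$, define a permutation $T_s$ of $\Omega$ as follows. If the wall of type $s$ of $\sigma$ is thin, then $T_s\sigma$ is the other chamber containing this wall. If it is thick, then $T_s\sigma$ is the chamber containing this wall in the next facet for the cyclic order.
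\end{defi}

\begin{lemm}\label{lemm:glue}
For $y\in C$ and $\sigma,\sigma'\in\Omega$, we have $\sigma(y)=\sigma'(y)$ if and only if $\sigma$ and $\sigma'$ are in the same orbit of $\langle T_s:s\in I(y)\rangle$. So $\KK$ is the quotient of $\Omega\times C$ by this relation, and the $T_s$ act transitively on $\Omega$.
\end{lemm}

\begin{proof}
If $s\in I(y)$, then $\sigma$ and $T_s\sigma$ agree at $y$. Conversely, let $z=\sigma(y)$. Each $\KK_F$ is convex, so its chambers containing $z$ are connected through walls containing $z$. The facets whose cone contains $z$ are connected through ridges whose cone contains $z$. A wall containing $z$ has its type in $I(y)$, which proves the converse. Transitivity is the case $y=0$.
\end{proof}

\section{Links}
\label{sec:links}

Let $J\subset S$. Write $V=V^J\oplus V_J$, where $V^J$ is the fixed space of $W_J$. Let $\Gamma_J$ be the join of the complexes of the irreducible factors of $W_J$, taken with the induced bipartitions. Let $\KK_J$ be its cone, with the map $\mu_J:\KK_J\to V_J$. In this section, every irreducible factor is given the window starting at $1$.

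\begin{lemm}\label{lemm:link}
Let $v_s$ be the vertex of type $s$ in the last two blocks, and let $J=S\setminus\{s\}$. The link of $v_s$ is isomorphic to $\Gamma_J$. The isomorphism preserves cyclic orders, and it identifies $\mu_J$ with $\mu$ followed by the orthogonal projection onto $V_J$.
\end{lemm}

\begin{proof}
The last two blocks consist of the vertices $v_t$, $t\in S$, and $\mu(v_t)=\omega_t$. Any other vertex has the form $[\gamma,j]:=((-1)^j\gamma,\,k+jh)$ with $\gamma\in\Pi_k$, $1\leq k\leq h$ and $0\leq j<2m$. Write $v\succ v'$ if $v$ and $v'$ are incompatible and $v$ is in a later block. By~\eqref{eq:signs} and~\eqref{eq:compat}, this relation is given by
\begin{align*}
    v_t\succ[\gamma,j] &\iff \langle\omega_t,\gamma\rangle\neq 0,\\
    [\gamma,j]\succ[\gamma',j'] &\iff \big(j>j' \text{ and } E(\gamma,\gamma')\neq 0\big) \text{ or } \big(j=j' \text{ and } E(\gamma,\gamma')<0\big).
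\end{align*}
It determines both the faces and the cyclic orders.

By~\eqref{eq:E} and~\eqref{eq:omega}, $E(\alpha_t,\alpha_{t'})$ equals $\langle\alpha_t,\alpha_{t'}\rangle$ if $t\in S_\circ$ and $t'\in S_\bullet$, and it equals $\delta_{tt'}$ otherwise. So the form $E$ of $W_J$ is the restriction of the form $E$ of $W$, and it vanishes between distinct factors. The vertices compatible with $v_s$ are the $v_t$ with $t\in J$ and the $[\gamma,j]$ with $\gamma\in V_J$. On these vertices the rules above are those of $\Gamma_J$. The claim on $\mu_J$ holds for $[\gamma,j]$ by the definition of $E$. It holds for $v_t$ because $\omega_t$ projects to a fundamental weight of $W_J$.
\end{proof}

Put $\KK^J=V^J\times\KK_J$, with the map $\mu^J(a,b)=a+\mu_J(b)\in V$ and the induced map $\varphi^J:\KK^J\to C$. In particular $\KK^S=\KK$. The space $\KK^J$ is the union of the cones $V^J\times(\KK_J)_f$, and $\mu^J$ sends each maximal one isomorphically onto a union of Weyl chambers of $W$. So chambers and the permutations $T_s$, $s\in S$, are defined for $\KK^J$ exactly as for $\KK$.

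\begin{prop}\label{prop:localK}
Let $z\in\KK$ lie in the relative interior of $\KK_f$. There are $J\subset S$ with $|J|=n-|f|$, a point $a\in V^J$, and a homeomorphism from a neighborhood of $z$ onto a neighborhood of $(a,0)\in\KK^J$, which sends $z$ to $(a,0)$, transforms $\varphi$ into $\varphi^J$, and respects cones and cyclic orders.

In particular, there is a bijection between the chambers containing $z$ and those containing $(a,0)$ which commutes with $T_s$ for all $s\in I(\varphi(z))$.
\end{prop}

\begin{proof}
Suppose that we have reached a point $(a,b)\in\KK^J$ with $b\neq0$, starting from $J=S$. Apply a power of $\tau$ in one irreducible factor, so that the support of $b$ contains some $v_s$, $s\in J$. This preserves $\varphi^J$ by Lemma~\ref{lemm:fold}. Put $J'=J\setminus\{s\}$. By Lemma~\ref{lemm:link}, nearby points can be written $z'=(a',\lambda v_s+b')$ with $\lambda>0$ and $b'\in\KK_{J'}$. Send $z'$ to
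\[
    \big(\text{the projection of } \mu^J(z') \text{ on } V^{J'},\ b'\big)\in\KK^{J'}.
\]
For fixed $b'$, the first coordinate is an invertible affine function of $(a',\lambda)$, with linear part independent of $b'$. So this is an open embedding. It transforms $\mu^J$ into $\mu^{J'}$, and it respects cones and cyclic orders. The support has lost one vertex, so the process ends after $|f|$ steps.
\end{proof}

\section{Branched coverings}
\label{sec:coverings}

Let $V^\reg\subset V_\bC$ be the complement of the mirrors, and fix $y_0$ in the interior of $C$. The Artin group is $B=\pi_1(V^\reg/W)$. Its generator $b_s$ is a positive half-turn around the mirror of $s$. With $b_\bullet=\prod_{s\in S_\bullet}b_s$ and $b_\circ=\prod_{s\in S_\circ}b_s$, the loop $t\mapsto e^{2\pi it}y_0$ is the central element $(b_\bullet b_\circ)^h$, see~\cite{brieskorn,deligne}.

A {\it $W$-covering} is a finite $W$-equivariant holomorphic map $\vartheta:Y\to V_\bC$ from a normal complex space, such that $\vartheta^{-1}(V^\reg)$ is dense in $Y$ and unramified over $V^\reg$. Since $W$ acts freely on $V^\reg$, the group $B$ acts on $\vartheta^{-1}(y_0)$. We call $x\in Y$ {\it real} if $\vartheta(x)\in V$. We use the following standard facts, which come from covering theory and the extension theorem of Grauert and Remmert~\cite{grauertremmert}.
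\begin{enumerate}
\item[(C1)] Each finite $B$-set comes from a unique $W$-covering. A lift of a homothety to $\vartheta^{-1}(V^\reg)$ extends to $Y$.
\item[(C2)] Let $y\in C$ and $I=I(y)$. The local fundamental group of $V^\reg/W$ at $y$ is $B_I=\langle b_s:s\in I\rangle$. The $W_I$-orbits in $\vartheta^{-1}(y)$ correspond to the $B_I$-orbits in $\vartheta^{-1}(y_0)$. Each $B_I$-orbit, as a $B_I$-set, determines the $W_I$-equivariant germ of $\vartheta$ along the corresponding $W_I$-orbit.
\item[(C3)] Consequently $\vartheta^{-1}(V)/W$ is the quotient of $\vartheta^{-1}(y_0)\times C$ in which $(x,y)$ and $(x',y)$ are identified when $x$ and $x'$ are in the same $B_{I(y)}$-orbit.
\end{enumerate}

\begin{prop}\label{prop:key}
The map $\Theta$ is a $W$-covering, and there is a bijection $\Theta^{-1}(y_0)\to\Omega$ which transforms $b_s$ into $T_s$ for each $s\in S$.
\end{prop}

In rank one we have $\Theta(x)=x^{2m+1}$, and both $b_s$ and $T_s$ are cycles of length $2m+1$. From here to the end of Section~\ref{sec:recognition}, we suppose that $n\geq 2$ and that Proposition~\ref{prop:key} holds in all smaller ranks.

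Let $P$ be a proper parabolic subgroup of $W$. Define $\Theta_P:V_\bC\to V_\bC$ as the product of the identity on the fixed space $V_\bC^P$ and of the maps $\Theta$ of the irreducible factors of $P$.

\begin{lemm}\label{lemm:induced}
Let $J\subsetneq S$. The monodromy of the $W$-covering
\[
    W\times_{W_J}V_\bC\to V_\bC,\qquad [w,x]\mapsto w\,\Theta_{W_J}(x),
\]
is the action of the $T_s$ on the chambers of $\KK^J$.
\end{lemm}

\begin{proof}
Apply the induction hypothesis, (C3) and Lemma~\ref{lemm:glue} to each factor of $W_J$. This identifies the real locus modulo $W$, which is $\Theta_{W_J}^{-1}(V)/W_J$, with $\KK^J$ over $C$. So the fiber over $y_0$ is the set of chambers of $\KK^J$. By (C2), an orbit of $b_s$ is the set of chambers containing a given wall of type $s$.

If the wall is thin, then $b_s$ must exchange its two chambers. If it is thick, it lies over a mirror of $W_J$. A positive half-turn around a generic point of the wall then projects to a positive half-turn around this mirror in $V_J\otimes\bC$. By the induction hypothesis, this moves each facet containing the ridge to the next one.
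\end{proof}

\section{The action of the Artin group}
\label{sec:artin}

\begin{prop}\label{prop:artin}
The permutations $T_s$ satisfy the braid relations, so $\Omega$ is a $B$-set. The central element $(b_\bullet b_\circ)^h$ acts on $\Omega$ as $\tau^h$.
\end{prop}

\begin{lemm}\label{lemm:rank2}
The braid relation holds if $n=2$.
\end{lemm}

\begin{proof}
Each block has one element, so the vertex set is $\bZ/(2mh+2)\bZ$. Consecutive vertices in a window are sent by $\mu$ to consecutive rays of the reflection arrangement. By~\eqref{eq:compat}, the neighbors of $x$ are the vertices $x+1+jh$ with $0\leq j\leq 2m$, in this cyclic order. Let $(x,j)$ be the edge directed from $x$ to $y=x+1+jh$. Its reverse is $(y,2m-j)$. It consists of one chamber if $j$ is even, and of $h-1$ chambers if $j$ is odd.

Applying the two generators alternately moves a chamber along the graph, one chamber at a time, turning into the next edge at each vertex. The choice of the first generator gives the direction. The edge $(x,0)$ is followed by $(x+1,0)$. For $j\geq1$, the edge $(x,j)$ is followed by $(y,2m+1-j)$ and then by $(x+h,j)$. The first two of these edges have indices of opposite parities, so together they contain $h$ chambers. In both cases, $h$ steps send a chamber to its image under the rotation $x\mapsto x+h$. This does not depend on the direction, which is the braid relation.
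\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:artin}]
Let $n\geq3$, let $s\neq t$ in $S$, and let $\sigma\in\Omega$. Choose $y\in C$ with $I(y)=\{s,t\}$, so that $y\neq 0$. Proposition~\ref{prop:localK} at $z=\sigma(y)$ identifies the orbit of $\sigma$ under $T_s$ and $T_t$ with an orbit of chambers in some $\KK^J$, $J\neq S$. The braid relation holds there by Lemma~\ref{lemm:induced}.

For the second claim, let $k\in\{1,2\}$ and $A\subset\Pi_k$. Consider
\[
    F_{k,A}=\{(\alpha,k):\alpha\in\Pi_k\setminus A\}\ \cup\ \{(\beta,k+1):\beta\in\Pi_{k+1}\}\ \cup\ \{(c\alpha,k+2):\alpha\in A\}.
\]
By~\eqref{eq:E} and~\eqref{eq:compat} this is a facet. Let $w_A$ be the product of the commuting simple reflections that are the types of the elements of $A$. By~\eqref{eq:omega}, $\mu$ sends the cone of $F_{k,A}$ to $w_AC$ if $k=1$, and to $c_\bullet w_AC$ if $k=2$. So this cone is a single chamber.

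Remove from $F_{k,A}$ a vertex $(\alpha,k)$, of type $s$. The next vertex completing the resulting ridge is $(c\alpha,k+2)$, because the whole block $k+1$ already lies in the ridge. Thus $T_sF_{k,A}=F_{k,A\cup\{\alpha\}}$. Applying $b_\bullet$ and then $b_\circ$ therefore sends $F_{1,\varnothing}$ to $\tau F_{1,\varnothing}$. Since $\tau$ commutes with $B$, the maps $(b_\bullet b_\circ)^h$ and $\tau^h$ agree on this chamber. Both commute with the transitive action of $B$, so they agree on $\Omega$.
\end{proof}

\section{Recognition of the covering}
\label{sec:recognition}

Let $\vartheta:Y\to V_\bC$ be the $W$-covering attached to the $B$-set $\Omega$, and put $Y^*=Y\setminus\vartheta^{-1}(0)$. By (C3) and Lemma~\ref{lemm:glue},
\begin{equation}\label{eq:real}
    \vartheta^{-1}(V)/W=\KK,
\end{equation}
and $\vartheta$ induces $\varphi$. We will show that $\vartheta$ is isomorphic to $\Theta$. A {\it flat} is the fixed space $X\subset V$ of a parabolic subgroup, and this subgroup is denoted by $W_X$.

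\subsection{Local structure}

\begin{lemm}\label{lemm:localY}
Let $x\in Y^*$. Its stabilizer $P$ is a proper parabolic subgroup, and there is a $P$-equivariant isomorphism of germs $\psi:(Y,x)\to(V_\bC,\vartheta(x))$ such that $\vartheta=\Theta_P\circ\psi$. In particular $Y^*$ is smooth.

Suppose that $x$ is real and lies over the relative interior of $\KK_f$. Then $\dim V^P=|f|$, and the real $P$-fixed points near $x$ project onto an open subset of $\KK_f$.
\end{lemm}

\begin{proof}
First let $x$ be real. We may assume $\vartheta(x)\in C$. By Proposition~\ref{prop:localK}, Lemma~\ref{lemm:induced} and (C2), the germ of $\vartheta$ at $x$ is a $W$-translate of the germ of $\Theta_{W_J}$ at a point $a\in V^J$, where $|J|=n-|f|$. Under this identification $\KK_f$ corresponds to $V^J\times\{0\}$. All claims follow.

In general, let $X$ be the smallest flat with $\vartheta(x)\in X_\bC$. Let $X^\circ$ be the complement in $X_\bC$ of the smaller flats. It is connected and contains real points. The arrangement of mirrors is locally a product along $X^\circ$, so the same is true of $Y$. Hence $\vartheta^{-1}(X^\circ)\to X^\circ$ is a covering map. Along it, the stabilizer is locally constant, and so is the germ of $\vartheta$ up to translations by $X_\bC$. We can therefore move $x$ to a real point. Since $X\subset V^P$, the map $\Theta_P$ commutes with these translations, and the result follows.
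\end{proof}

\subsection{The action of \texorpdfstring{$\bC^*$}{C*}}

By Proposition~\ref{prop:artin}, the $p$-th power of the loop $e^{2\pi it}y_0$ acts trivially on $\Omega$. So there is a holomorphic action of $\bC^*$ on $Y$, commuting with $W$, such that
\[
    \vartheta(\lambda x)=\lambda^p\vartheta(x).
\]
The element $e^{2\pi i/p}$ acts on $\KK$ as $\tau^h$. Note that $h$ is prime to $p$.

\begin{lemm}\label{lemm:free}
The group $\bC^*$ acts freely on $Y^*$.
\end{lemm}

\begin{proof}
Suppose that $\zeta\neq1$ fixes a point of $Y^*$. Then $\zeta^p=1$, so $\zeta$ is a deck transformation of each covering $\vartheta^{-1}(X^\circ)\to X^\circ$. Hence it fixes a real point $x\in Y^*$. Choose $x$ so that its stabilizer $P$ has maximal rank, and let $f$ be as in Lemma~\ref{lemm:localY}.

Let $N$ be the connected component of $x$ in the complex manifold $(Y^*)^P$. The map $\vartheta$ is injective on $N$ near $x$. So $\zeta$ is the identity near $x$ in $N$, hence on all of $N$. By maximality, each real point of $N$ has stabilizer $P$. The image of these real points in $\KK\setminus\{0\}$ is closed. By Lemma~\ref{lemm:localY}, it meets the relative interior of $\KK_f$ in a nonempty open subset. So it contains $\KK_f\setminus\{0\}$, and in particular a vertex. This vertex is fixed by a power $\tau^j$ with $j\not\equiv0 \pmod p$, which contradicts~\eqref{eq:orbit}.
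\end{proof}

Since $\vartheta$ is finite, the action on $Y^*$ is also proper and cocompact. Thus $Z=Y^*/\bC^*$ is a compact complex manifold, not yet known to be connected. Let $L$ be the line bundle on $Z$ whose local sections are the functions of weight one. The map $\vartheta$ induces a finite map $g:Z\to\bP(V_\bC)$ with $g^*\OO(1)=L^{\otimes p}$. So $L$ is ample and $Z$ is projective.

\subsection{Flats}

For a flat $X\neq0$ of dimension $k$, put $Z_X=(Y^*)^{W_X}/\bC^*$. By Lemma~\ref{lemm:localY}, it is a submanifold of $Z$ of pure dimension $k-1$. The map $g$ sends it to $\bP(X_\bC)$.

\begin{prop}\label{prop:proj}
For each flat $X$ of dimension $k\geq1$, we have $(Z_X,L)\simeq(\bP^{k-1},\OO(1))$.
\end{prop}

Let $X'\subset X$ be a flat of dimension $k-1$, and let $\ell$ be its orthogonal complement in $X$. The line $\ell$ is the fixed space of $W_X$ in the span of the roots of $W_{X'}$. So it lies in the span of a single irreducible factor of $W_{X'}$. Let $h(X,X')$ be the Coxeter number of this factor. The next identity comes from the $W$-Laplacian of Chapuy and Douvropoulos~\cite{chapuydouvropoulos}.

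\begin{lemm}\label{lemm:laplace}
We have $\sum_{X'}h(X,X')=kh$, where $X'$ runs over the flats of dimension $k-1$ in $X$.
\end{lemm}

\begin{proof}
By irreducibility and $|\Phi_+|=nh/2$, we have $\sum_{\alpha\in\Phi_+}\langle\alpha,x\rangle^2=h\|x\|^2$. Restrict this identity to $X$, and group the roots not orthogonal to $X$ according to $X'=X\cap\alpha^\perp$. By the same identity for the factors of $W_{X'}$, the group indexed by $X'$ contributes $h(X,X')$ times the squared norm of the projection of $x$ on $\ell$. Taking traces gives the result.
\end{proof}

We also use a theorem of Fujita~\cite[Theorem~1]{fujita}: {\it if $L$ is an ample line bundle on a connected projective manifold $Z'$ of dimension $r\geq1$, then $K_{Z'}+rL$ is nef, unless $(Z',L)\simeq(\bP^r,\OO(1))$.}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
We use induction on $k$. For $k=1$ we may take $X=\bR\omega_s$. By~\eqref{eq:real} and Lemma~\ref{lemm:localY}, the $W_X$-fixed points of $\vartheta^{-1}(\omega_s)$ correspond bijectively to the vertices of type $s$. By~\eqref{eq:orbit}, the $p$-th roots of unity permute them transitively. So $Z_X$ is a point.

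Let $k\geq2$. The manifold $Z_X$ contains the smooth divisors $Z_{X'}$, so it is not empty. We read the ramification of $g:Z_X\to\bP(X_\bC)$ from Lemma~\ref{lemm:localY}. There is none at a point with stabilizer $W_X$. At a point with stabilizer $W_{X'}$, the local model of $\vartheta$ on $X=X'\oplus\ell$ is
\[
    (a,t)\mapsto\big(a,\ \kappa\, t^{\,m\,h(X,X')+1}\big),\qquad \kappa\neq0.
\]
The remaining points have codimension at least two. The Riemann--Hurwitz formula therefore gives
\[
    K_{Z_X}=-kp\,L+m\sum_{X'}h(X,X')\,Z_{X'} .
\]

Let $Z'$ be a connected component of $Z_X$, and let $d=L^{k-1}\cdot Z'\geq1$. By induction, each $Z_{X'}$ is connected and $L^{k-2}\cdot Z_{X'}=1$. Using Lemma~\ref{lemm:laplace} and $p=mh+1$, we get
\begin{align*}
    \big(K_{Z'}+(k-1)L\big)\cdot L^{k-2}
    &=-(kp-k+1)\,d+m\sum_{Z_{X'}\subset Z'}h(X,X')\\
    &\leq-(kmh+1)+kmh=-1.
\end{align*}
So $K_{Z'}+(k-1)L$ is not nef, and $(Z',L)\simeq(\bP^{k-1},\OO(1))$ by Fujita's theorem. For this pair the left-hand side equals $-1$. Thus equality holds, and $Z'$ contains every $Z_{X'}$. As this is true of each component, $Z_X$ is connected.
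\end{proof}

\subsection{End of the induction}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $X=V$ in Proposition~\ref{prop:proj}. Since $Y^*$ is the complement of the zero section in $L^{-1}$, we obtain $Y^*\simeq\bC^n\setminus\{0\}$, with $\bC^*$ acting by scalars. So $\vartheta$ is given by homogeneous polynomials of degree $p$ with no common zero except $0$. By uniqueness of the normal extension, $Y=\bC^n$. The group $W$ commutes with scalars, so it acts linearly.

We check that this representation is $V_\bC$. Each $s\in S$ fixes a hyperplane, so it acts as $x\mapsto x-a_s(x)\,r_s$ for some linear form $a_s$ and some vector $r_s$. No nonzero vector is fixed by $W$, so the $a_s$ form a basis of the dual space. For $s\neq t$, the element $st$ has the same trace on $Y$ as on $V_\bC$:
\begin{itemize}
\item If $n\geq3$, apply Lemma~\ref{lemm:localY} at a nonzero vector fixed by $s$ and $t$.
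\item If $n=2$, let $x\in Y$ be an eigenvector of $st$, with eigenvalue $\xi$. Then $\vartheta(x)\neq0$ is an eigenvector with eigenvalue $\xi^p=\xi$, and $st$ has determinant $1$ in both representations.
\end{itemize}
Since $\tr(st)=n-4+a_s(r_t)a_t(r_s)$, the products $a_s(r_t)a_t(r_s)$ are those of the Cartan matrix. If $s$ and $t$ commute, both factors vanish, because $a_s$ and $a_t$ are independent. The Coxeter graph is a tree, so we can rescale to get $a_s(r_t)=\langle\alpha_s,\alpha_t\rangle$ for all $s,t$. Hence $Y\simeq V_\bC$.

Finally, apply Lemma~\ref{lemm:localY} at a generic point of the mirror of a root $\alpha$. There $\langle\alpha,\vartheta\rangle$ is a constant multiple of $\langle\alpha,\psi\rangle^{2m+1}$, and $\langle\alpha,\psi\rangle$ vanishes on the mirror. So $\vartheta$ satisfies~\eqref{eq:terao}. By Terao's theorem it is a nonzero multiple of $\Theta$. After rescaling the isomorphism $Y\simeq V_\bC$, we have $\vartheta=\Theta$.
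\end{proof}

\section{The real locus and its automorphisms}
\label{sec:real}

In this section we use the window $[0,2p-1]$. For a face $f$, let $W_f$ be the pointwise stabilizer of the fixed space of $(\prod f)^{-1}c$. The faces of $\CPF^{(2m)}$ are the pairs $(f,wW_f)$, and the subfaces of such a pair are the pairs $(f',wW_{f'})$ with $f'\subset f$, see~\cite{cpf,jv2}. So the cone over $\CPF^{(2m)}$ is the quotient of $W\times\KK$ in which $(w,z)\sim(w',z)$ when $z$ has support $f$ and $wW_f=w'W_f$.

If $cx=(\prod f)x$, then $(1-c)x$ lies in the span of the roots of $f$. By comparing dimensions, the fixed space of $W_f$ is therefore the span of $\mu(\KK_f)$.

\begin{proof}[Proof of Theorem~\ref{theo:main}(a)]
In rank one, $M$ consists of $4m+2$ points on which $W$ acts freely, and the claim is clear. Let $n\geq2$. By~\eqref{eq:real} we have $\Theta^{-1}(V)/W=\KK$. We construct a continuous section $\lambda:\KK\to\Theta^{-1}(V)$ with $\Theta\circ\lambda=\mu$.

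A chamber $\sigma$ corresponds to a continuous branch $\tilde\sigma:C\to V_\bC$ of $\Theta^{-1}$. If $\mu(\sigma)=wC$, define $\lambda=w\circ\tilde\sigma\circ\varphi$ on $\sigma$. By Lemma~\ref{lemm:glue}, it suffices to compare the definitions on two distinct chambers $\sigma,\sigma'$ with a common wall of type $s$. Write $\mu(\sigma')=w'C$, so that $w'\in\{w,ws\}$. Let $y\in C$ satisfy $I(y)=\{s\}$. The points $\tilde\sigma(y)$ and $\tilde\sigma'(y)$ lie in the same $\langle s\rangle$-orbit, and we apply Lemma~\ref{lemm:localY} to them.
\begin{itemize}
\item If the wall is thick, they are fixed by $s$, so they are equal.
\item If the wall is thin, then $w'=ws$. The map $\Theta$ is a local isomorphism at $\tilde\sigma(y)$, so two distinct branches cannot meet there. Hence $\tilde\sigma'(y)=s\tilde\sigma(y)$.
\end{itemize}
In both cases $w\tilde\sigma(y)=w'\tilde\sigma'(y)$, so $\lambda$ is well defined.

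For $z$ in the relative interior of $\KK_f$, the stabilizer $P$ of $\lambda(z)$ is parabolic of rank $n-|f|$. The stabilizers of nearby points are parabolic subgroups of $P$ of the same rank, so $P$ does not depend on $z$. It fixes $\mu(\KK_f)$, hence $P=W_f$. Thus $(w,z)\mapsto w\lambda(z)$ induces a proper continuous bijection from the cone over $\CPF^{(2m)}$ to $\Theta^{-1}(V)$. It is an equivariant homeomorphism, and we restrict it to $\|\mu(z)\|=1$. The description of the open simplices follows from the ranks of the stabilizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(b)]
Let $D\subset O(V)$ be the group of diagram symmetries. By uniqueness of $\Theta$, we have $\Theta\delta=\pm\delta\Theta$ for $\delta\in D$. So each of the listed maps preserves $M$. Each also normalizes $W$ and preserves the ranks of stabilizers. By~(a) they permute the open simplices, and so they generate a subgroup $G\subset\aut(\Gamma)$.

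The action on vertex types gives a homomorphism $G\to D$. The scalar $e^{\pi i/p}$ maps to $-w_0$, and $\delta\in D$ maps to $\delta$ or to $-w_0\delta$. So this homomorphism is onto. Its kernel contains $\langle\tau^h\rangle=\langle\tau\rangle$, which has order $p$. It also contains complex conjugation. The latter transforms $T_s$ into $T_s^{-1}$, so it reverses the cyclic orders and does not lie in $\langle\tau\rangle$. Hence
\[
    |G|\geq2p\,|D|=(2mh+2)\,|D|.
\]
The right-hand side is the order of $\aut(\Gamma)$ by~\cite[Theorem~1.1]{jv}.
\end{proof}

\section{Parking functions}
\label{sec:parking}

An {\it $m$-noncrossing parking function} is a multichain $\pi_1\leq\dots\leq\pi_m\leq c$ together with a coset in $W/W_{\pi_1}$, see~\cite{arr,rhoades}. Here $W_u$ denotes the pointwise stabilizer of the fixed space of $u$. Let $\Delta(u)\subset\Phi_+$ be the simple system of $W_u$, and put
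\[
    Q(u)=\{x\in V:\langle x,\beta\rangle\geq0\text{ for all }\beta\in\Delta(u)\}.
\]
We need two known results. All factorizations in them are additive for the reflection length.
\begin{enumerate}
\item[(P1)] There is a bijection between the facets $F$ of $\Gamma^{(2m)}$ and the factorizations $c=u_0u_1\cdots u_{2m}$, such that the roots $\beta_i$ of~\eqref{eq:cone}, for the window $[1,2p]$, form the set $\bigcup_j(-1)^j\Delta(u_j)$. This is the root configuration bijection of Stump, Thomas and Williams~\cite{cataland}, see also~\cite{brt}.
\item[(P2)] For $v\leq c$, the cones $Q(a)\cap-Q(b)$ with $v=ab$ cover $V$ and have disjoint interiors. They are the maximal cones of the Cambrian fan of $(W_v,v)$, multiplied by the fixed space of $v$~\cite{readingspeyer,cataland}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theo:park}]
Part~(b) follows from Proposition~\ref{prop:key} and Lemma~\ref{lemm:glue}. The number of chambers is the degree of $\Theta$, which is $p^n$.

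By (P1), a chamber is a factorization $c=u_0\cdots u_{2m}$ together with a Weyl chamber $wC$ contained in $\bigcap_j(-1)^jQ(u_j)$. Put $v_i=u_{2i-2}u_{2i-1}$ and $u=u_{2m}$. By (P2), $v_i$ and $wC$ determine the pair $(u_{2i-2},u_{2i-1})$, and any $wC\subset Q(u)$ can occur. So chambers correspond to factorizations $c=v_1\cdots v_mu$ together with a Weyl chamber $wC\subset Q(u)$. The cone $Q(u)$ is a fundamental domain for $W_u$. Hence
\[
    \big(\,u\leq v_mu\leq\dots\leq v_2\cdots v_mu,\ \ w^{-1}W_u\,\big)
\]
runs exactly once over the $m$-noncrossing parking functions. This proves~(a).

For~(c), let $m=1$ and take $y\in C$ with $I(y)=I$. We must count the $W_I$-orbits in $\Theta^{-1}(y)$. Let $A_y$ be the coordinate ring of the scheme-theoretic fiber. By the Koszul resolution, the character of $A_0$ is
\[
    \lim_{q\to1}\frac{\det(1-q^pw)}{\det(1-qw)}=p^{\dim V^w}.
\]
The map $\Theta$ is finite and flat, and $W_I$ fixes the line $\bR y$. So $A_y$ has the same character on $W_I$. The multiplicity of the sign character in it is the product in the statement, by the Shephard--Todd formula. For $I=S$, this product is $\prod_i(h+1-e_i)/|W|=1$.

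Now let $x\in\Theta^{-1}(y)$ have stabilizer $P$. By Lemma~\ref{lemm:localY}, the local ring of $A_y$ at $x$ is the tensor product of the rings $A_0$ of the irreducible factors of $P$. So it contains the sign character of $P$ exactly once. By Frobenius reciprocity, each $W_I$-orbit contributes exactly one sign character to $A_y$.
\end{proof}

\begin{rema}
In type $A_n$, let $V_\bC=\{x\in\bC^{n+1}:\sum x_i=0\}$, and let $P_x$ be a primitive of $\prod_i(t-x_i)^m$. The difference $P_x(x_i)-P_x(x_j)$ is divisible by $(x_i-x_j)^{2m+1}$. So $\Theta(x)$ is the vector of critical values $(P_x(x_i))_i$, normalized to have sum zero. For $m=1$, the $B$-set $\Omega$ is then the set of minimal factorizations of an $(n+2)$-cycle into transpositions, with the Hurwitz action~\cite{looijenga}. Its $B_I$-orbits are the chains of $\NC_{n+2}$ with ranks outside $I$. Theorems~\ref{theo:main}(a) and~\ref{theo:park}(c) thus specialize to the theorems of McCammond and Stanley.
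\end{rema}

\section{Final remarks}
\label{sec:final}

The parity of the Fuss parameter is used in Lemma~\ref{lemm:fold}. For an odd parameter, lowering the window replaces $\alpha$ by $-c^{-1}\alpha$, and the subdivision into Weyl chambers is in general not invariant under rotation. We do not know a polynomial model in that case.

The map $\varphi$ gives $\Gamma^{(2m)}$ a piecewise spherical metric, which is invariant under all automorphisms by Theorem~\ref{theo:main}(b). In type $A$ with $m=1$ this is the metric of Brady and McCammond~\cite{bradymccammond}. They conjectured that it is CAT(1), which would imply that braid groups are CAT(0). We prove nothing about curvature here, but their question now makes sense for $\Gamma^{(2)}$ in every type.

In types $B_n$, $F_4$ and $I_2(2k)$, one can prescribe different orders of vanishing in~\eqref{eq:terao} on the two orbits of roots. It is natural to ask whether the corresponding real loci are again simplicial complexes. They would be generalized cluster complexes with two Fuss parameters.

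\end{document}
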